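\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}[1]{\mathfrak{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\scalar}[2]{(#1\,|\,#2)}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\dd}{\,\mathrm{d}}

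\title[Multiplicative perturbations of accretive operators]{Multiplicative perturbations of accretive operators and the similarity problem for indefinite weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Accretive forms, positive semigroups, holomorphic functional calculus, square root problem, indefinite Sturm--Liouville operators, Riesz bases}

\begin{document}

\begin{abstract}
An m-accretive operator in a Hilbert space has a bounded holomorphic functional calculus. This property can be lost if the operator is multiplied by a bounded invertible operator, even when the resolvent estimates survive. Kato's square root problem for accretive forms and the similarity problem for operators with an indefinite weight both ask when this loss occurs.

We prove that it never occurs if the factor is a multiplication operator on an $L^2$-space and the semigroup is positive, or dominated by a positive contraction semigroup. No symmetry, sectoriality, kernel bound or geometric hypothesis is needed. For the corresponding accretive forms we deduce that the square root property is equivalent to a uniform version of McIntosh's condition. We also show that a nonnegative Schr\"odinger or Markov operator with an arbitrary indefinite weight is similar to a self-adjoint operator if and only if its resolvent has linear growth. In one dimension this yields an explicit necessary and sufficient condition on the weight for the Riesz basis property, with no restriction on the sign changes.
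\end{abstract}
\maketitle

\section{Introduction}

Kato~\cite{Kat61} asked whether the domain of a closed sectorial form is the domain of the square root of the associated operator, and McIntosh~\cite{McI72} showed that this can fail. A few years earlier McIntosh~\cite{McI68,McI70} had extended the form method to accretive forms, with an inf-sup condition in place of ellipticity. The accretive theory was developed further by ter~Elst, Sauter and Vogt~\cite{ESV15}, who determined when such a form generates an m-accretive operator. This leaves the question of the second representation theorem, that is, of the square root property. For indefinite forms it is closely tied to an old problem about Krein spaces, namely to decide when an operator like $-\frac1w\frac{\mathrm d^2}{\mathrm dx^2}$ with a sign-changing weight $w$ is similar to a self-adjoint operator; see~\cite{Fle99} and~\cite{GKMV13}. Both problems come down to one question. If $G$ is m-accretive, $c$ is bounded and invertible and $cG$ satisfies the natural resolvent estimate, does $cG$ have a bounded holomorphic functional calculus?

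The purpose of this paper is to show that the answer is yes whenever $c$ is a multiplication operator on an $L^2$-space and the semigroup generated by $-G$ is positive, or dominated by a positive contraction semigroup. So the order structure alone can replace the geometric hypotheses under which such results are usually proved. As a consequence we solve the similarity problem for this class of operators. For instance, let $w\in L^1(-1,1)$ be real and nonzero almost everywhere, with primitive $W$. We show that the eigenfunctions of $-u''=\lambda wu$, $u(\pm1)=0$, form a Riesz basis of $L^2(\abs{w}\dd x)$ if and only if
\[
  \int_{\frac12Q}\abs{w}\le C\Bigl(\frac1{\abs{Q}}\int_Q\abs{W-W_Q}^2\Bigr)^{1/2}
\]
for all intervals $Q$, where $W_Q$ is the mean of $W$ on $Q$. As far as we know, necessary and sufficient conditions on the weight were available only under symmetry assumptions at the turning points.

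In Section~\ref{sec:background} we review the earlier results. In Section~\ref{sec:dom} we prove some inequalities for dominated contractions. Section~\ref{sec:main} contains the main theorem. In Section~\ref{sec:forms} we give a version for forms that satisfy McIntosh's condition uniformly, and in Section~\ref{sec:sqrt} we characterise the square root property. In Section~\ref{sec:sim} we treat the similarity problem. Finally, in Section~\ref{sec:sl} we make the criteria explicit for Sturm--Liouville operators.

\section{Background of the square root and similarity problems}\label{sec:background}

Let $V$ and $H$ be Hilbert spaces with $V$ densely and continuously embedded in $H$, and let $\form a$ be a continuous sesquilinear form on $V$. The \textbf{associated operator} $A$ is defined by declaring that $u\in D(A)$ and $Au=f$ if $u\in V$, $f\in H$ and $\form a(u,v)=\scalar fv$ for all $v\in V$. The form is \textbf{accretive} if $\Re\form a(u,u)\ge0$ for all $u\in V$. For the next theorem see~\cite{McI68} and~\cite[Section~8]{ESV15}.

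\begin{theorem}[McIntosh]\label{thm:gen}
Suppose $\form a$ is accretive and there is an $M>0$ such that
\[
  \norm u_V\le M\sup_{\norm v_V\le1}\abs{\form a(u,v)+\scalar uv}
\]
for all $u\in V$. Then $A$ is m-accretive, and $A^*$ is associated with the dual form.
\end{theorem}

We say that $\form a$ has the \textbf{square root property} if $A$ is m-accretive and $D(A^{1/2})=D(A^{*1/2})=V$. In that case $\form a(u,v)=\scalar{A^{1/2}u}{A^{*1/2}v}$ for all $u,v\in V$, since $D(A)$ is a core for $A^{1/2}$.

An operator $A$ in $H$ satisfies the \textbf{resolvent condition} if $I+tA$ is invertible for all $t>0$ and $\sup_{t>0}\norm{(I+tA)^{-1}}<\infty$. Then $A$ is densely defined and of type $\omega$ for some $\omega<\pi$. This means that its spectrum lies in the sector $\abs{\arg z}\le\omega$ and that $z(zI-A)^{-1}$ is bounded outside every larger sector. We say that $A$ has a \textbf{bounded holomorphic functional calculus} if on every larger sector one has an estimate $\norm{\varphi(A)}\le C\norm\varphi_\infty$ for all bounded holomorphic $\varphi$ with power decay at $0$ and $\infty$. Every m-accretive operator has this property. The following criterion is from~\cite{McI86}; see also~\cite[Chapter~7]{Haa06}.

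\begin{theorem}[McIntosh]\label{thm:quad}
Suppose $A$ satisfies the resolvent condition. Then $A$ has a bounded holomorphic functional calculus if and only if there is a $C>0$ such that
\begin{equation}\label{eq:quad}
  \int_0^\infty\norm{tA(I+tA)^{-2}f}^2\,\frac{\mathrm dt}t\le C\norm f^2
\end{equation}
for all $f\in H$, and the same estimate holds for $A^*$.
\end{theorem}

The resolvent condition does not imply~\eqref{eq:quad}; see~\cite{MY90}. For products of a bounded operator and an m-accretive operator the problem was related to interpolation theory by Auscher, McIntosh and Nahmod~\cite{AMN97}. Let $c$ be a bounded function with $\Re c\ge\delta>0$. Then~\eqref{eq:quad} for $c\frac{\mathrm d}{\mathrm dx}$ is a form of the theorem of Coifman, McIntosh and Meyer~\cite{CMM82} on the Cauchy integral. The operator $-c\Delta$ was studied by McIntosh and Nahmod~\cite{MN00}, and elliptic operators with Gaussian bounds by Duong and Ouhabaz~\cite{DO99}. Elliptic operators on $\RR^d$ with complex coefficients are covered by Axelsson, Keith and McIntosh~\cite{AKM06}. These results use the metric structure of the underlying space. The same is true of later extensions of the method of~\cite{AKM06} to domains and weighted manifolds, such as~\cite{BEH20} and~\cite{BR26}.

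For sign-changing $c$ the theory developed along different lines. Beals~\cite{Bea85} and \'Curgus and Langer~\cite{CL89} proved the Riesz basis property for weights that behave like powers at their turning points. Volkmer~\cite{Vol96} showed that it can fail. Odd weights were settled in~\cite{Par03}.

\begin{theorem}[Parfenov]\label{thm:parfenov}
Let $w\in L^1(-1,1)$ be odd with $xw(x)>0$ almost everywhere, and set $W(x)=\int_0^xw$. Then the eigenfunctions of $-u''=\lambda wu$, $u(\pm1)=0$, form a Riesz basis of $L^2(\abs w\dd x)$ if and only if there is an $s\in(0,1)$ such that $W(sx)\le\frac12W(x)$ for all $x\in(0,1)$.
\end{theorem}

Here and below eigenfunctions are normalised. Extensions to certain weights that are not odd can be found in~\cite{CFK13}, and sufficient conditions for elliptic problems in~\cite{Pya02}. On the line, \'Curgus and Najman~\cite{CN95} proved that $-(\sgn x)\frac{\mathrm d^2}{\mathrm dx^2}$ is similar to a self-adjoint operator. Several classes of potentials are treated in~\cite{KKM09}. For Sturm--Liouville expressions with even coefficients and the sign function $\sgn x$, Kostenko~\cite{Kos13} gave a complete solution. He showed in particular that linear resolvent growth is then sufficient for similarity.

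\section{Basic properties of dominated operators}\label{sec:dom}

From now on $X$ is a standard Borel space with a $\sigma$-finite measure $\mu$, and $H=L^2(X,\mu)$. We identify bounded functions with multiplication operators. A bounded operator is called \textbf{positive} if it maps nonnegative functions to nonnegative functions.

\begin{definition}
A bounded operator $T$ on $H$ is \textbf{dominated} by a positive operator $S$ if $\abs{Tu}\le S\abs u$ for all $u\in H$. An m-accretive operator $G$ in $H$ is called \textbf{dominated} if for every $t>0$ the operator $(I+tG)^{-1}$ is dominated by some positive contraction.
\end{definition}

\begin{lemma}\label{lem:dom}
Let $G$ be m-accretive in $H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the semigroup generated by $-G$ is positive, or dominated by a positive $C_0$-semigroup of contractions, then $G$ is dominated.
\item If $G$ is dominated, then so is $G^*$.
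\item If $G$ is self-adjoint and dominated, then so is $G^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (a) follows by taking Laplace transforms. Next observe that $T$ is dominated by $S$ if and only if $\abs{\scalar{Tu}v}\le\scalar{S\abs u}{\abs v}$ for all $u,v\in H$. This gives~(b). The positive contractions form a convex set that is compact in the weak operator topology. So the set of operators dominated by a positive contraction is convex and closed. Now (c) follows from
\[
  (I+tG^{1/2})^{-1}=\int_0^\infty(I+t^2s^{-1}G)^{-1}\,\frac{\mathrm ds}{\pi\sqrt s\,(1+s)},
\]
in which the measure has mass one.
\end{proof}

The hypothesis in (a) can be checked with the invariance criteria in~\cite{Ouh96}. It holds for the operators associated with Dirichlet forms and for nonnegative Schr\"odinger operators with Dirichlet conditions on arbitrary open sets. It also holds for magnetic Schr\"odinger operators with nonnegative potentials and for generators of measure preserving flows.

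We need the following well-known representation.

\begin{lemma}\label{lem:kernel}
Let $T$ be dominated by $S$. Then there are a $\sigma$-finite measure $\nu$ on $X\times X$ and a measurable function $\sigma$ on $X\times X$ with $\abs\sigma\le1$ such that
\[
  \scalar{Su}v=\int u(y)\overline{v(x)}\dd\nu(x,y)\quad\text{and}\quad
  \scalar{Tu}v=\int\sigma(x,y)u(y)\overline{v(x)}\dd\nu(x,y)
\]
for all $u,v\in H$.
\end{lemma}
\begin{proof}
Fix a strictly positive $\phi\in H$. Since $X$ is standard Borel, the finite positive bimeasure $(E,F)\mapsto\scalar{S(\phi1_F)}{\phi1_E}$ extends to a measure $\pi$ on $X\times X$; see~\cite[III.74]{DM78}. For every real $\theta$ the bimeasure remains positive if we subtract $\Re\bigl(e^{i\theta}\scalar{T(\phi1_F)}{\phi1_E}\bigr)$. Hence $\scalar{T(\phi1_F)}{\phi1_E}$ extends to a complex measure $\pi_T$ with $\Re(e^{i\theta}\pi_T)\le\pi$ for all $\theta$. So $\pi_T=\sigma\pi$ with $\abs\sigma\le1$. Set $\mathrm d\nu=\phi(x)^{-1}\phi(y)^{-1}\dd\pi$. The formulas hold if $u/\phi$ and $v/\phi$ are simple functions, and then in general by monotone and dominated convergence.
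\end{proof}

For a contraction $T$ we define the seminorm
\[
  [u]_T=\bigl(\norm u^2-\Re\scalar{Tu}u\bigr)^{1/2}.
\]
Set $U=\frac12(I+T)$. Expanding the squares gives
\begin{equation}\label{eq:lazy}
  \norm{Uu-u}\le[u]_T\quad\text{and}\quad\norm{Uu}^2\le\norm u^2-\tfrac12[u]_T^2.
\end{equation}

The next proposition is where the order structure enters the proof of the main theorem. It associates with a bounded function $\beta$ an average $\beta'$ that is adapted to $U$. Statement~(b) will take the place of a Carleson measure estimate.

\begin{proposition}\label{prop:step}
Let $T$ be dominated by a positive operator $S$ with $\norm S<1$. Write $U=\frac12(I+T)$ and $[\,\cdot\,]=[\,\cdot\,]_T$. Let $\beta\in L^\infty(X)$ with $\abs\beta\le1$. Then there is a $\beta'\in L^\infty(X)$ with $\abs{\beta'}\le1$ such that the following hold for all $u\in H$.
\begin{enumerate}[label=\textup{(\alph*)}]
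\item $\norm{U(\beta u)-\beta'u}\le3[u]$.
\item $\norm{\beta'Uu}^2\le\norm{\beta u}^2-\frac14[\beta u]^2+164[u]^2$.
\item $[\psi(\beta)u]\le\norm\psi_\infty[u]+\operatorname{Lip}(\psi)\bigl([\beta u]+[u]\bigr)$ for every bounded Lipschitz function $\psi\colon\CC\to\CC$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a strictly positive $\phi_0\in H$ and set $\phi=\sum_{n\ge0}2^{-n}(S+S^*)^n\phi_0$. Then $\phi\in H$ is strictly positive, and the functions $p=S\phi/\phi$ and $q=S^*\phi/\phi$ satisfy $p+q\le2$. Let $\nu$ and $\sigma$ be as in Lemma~\ref{lem:kernel}. Set $\mathrm d\pi=\phi(x)\phi(y)\dd\nu$ and denote the norm of $L^2(\pi)$ by $\norm\cdot_\pi$. For $u\in H$ write $\tilde u=u/\phi$. Then
\[
  \norm{\tilde u(x)}_\pi^2=\int p\abs u^2\dd\mu\le2\norm u^2\quad\text{and}\quad
  \norm{\tilde u(y)}_\pi^2=\int q\abs u^2\dd\mu.
\]
Define $\nabla u(x,y)=\sigma(x,y)\tilde u(y)-\tilde u(x)$. By expanding $\abs{\nabla u}^2$ we obtain the ground state representation
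\begin{equation}\label{eq:gs}
  [u]^2=\tfrac12\norm{\nabla u}_\pi^2+\tfrac12\int(1-\abs\sigma^2)\abs{\tilde u(y)}^2\dd\pi+\int\Bigl(1-\frac{p+q}2\Bigr)\abs u^2\dd\mu.
\end{equation}
All three terms are nonnegative, so $\norm{\nabla u}_\pi\le\sqrt2\,[u]$. Write $\delta\beta(x,y)=\beta(y)-\beta(x)$. The product rule $\nabla(\beta u)=\beta(y)\nabla u+\delta\beta\,\tilde u(x)$ gives
\begin{equation}\label{eq:gamma}
  \gamma\coloneqq\norm{\delta\beta\,\tilde u(x)}_\pi\le\sqrt2\,\bigl([\beta u]+[u]\bigr).
\end{equation}
The product rule for $\psi(\beta)$, together with~\eqref{eq:gs} and Minkowski's inequality, shows that $[\psi(\beta)u]\le\norm\psi_\infty[u]+2^{-1/2}\operatorname{Lip}(\psi)\gamma$. This proves~(c).

Now define
\[
  \beta'=\Bigl(1-\frac p2\Bigr)\beta+\frac{S(\phi\beta)}{2\phi}.
\]
Then $\abs{\beta'}\le1$, since $0\le p\le2$. For all $v\in H$ we have
\[
  \scalar{(\beta'-\beta)u}v=\tfrac12\int\delta\beta\,\tilde u(x)\overline{\tilde v(x)}\dd\pi.
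\]
In particular $\norm{(\beta'-\beta)u}\le2^{-1/2}\gamma$. Moreover, $\rho\coloneqq U(\beta u)-\beta Uu-(\beta'-\beta)u$ satisfies
\[
  \scalar\rho v=\tfrac12\int\delta\beta\,\nabla u\,\overline{\tilde v(x)}\dd\pi.
\]
Therefore $\norm\rho\le2[u]$ and $\abs{\scalar\rho{\beta u}}\le2^{-1/2}\gamma[u]$. Statement (a) now follows from~\eqref{eq:lazy}, because $U(\beta u)-\beta'u=\rho+\beta(Uu-u)$.

For (b) consider
\[
  z\coloneqq\beta'Uu-U(\beta u)=(\beta'-\beta)(Uu-u)-\rho.
\]
The above estimates give $\norm z\le4[u]$ and $\abs{\scalar z{\beta u}}\le\sqrt2\,\gamma[u]\le2([\beta u]+[u])[u]$. Using~\eqref{eq:lazy} for $\beta u$, we conclude that
\begin{align*}
  \norm{\beta'Uu}^2&\le\norm{U(\beta u)}^2+2\abs{\scalar z{\beta u}}+2\norm z\,\norm{U(\beta u)-\beta u}+\norm z^2\\
  &\le\norm{\beta u}^2-\tfrac12[\beta u]^2+12[\beta u][u]+20[u]^2.
\end{align*}
Finally, $12[\beta u][u]\le\frac14[\beta u]^2+144[u]^2$.
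\end{proof}

For resolvents the seminorms at different scales can be compared.

\begin{lemma}\label{lem:res}
Let $G$ be m-accretive and $R_t=(I+tG)^{-1}$. Let $g\in H$ and $0<s\le t$. Then
\[
  \norm{g-R_{t/2}g}\le\norm{g-R_tg}\le[g]_{R_t}\le\norm g\quad\text{and}\quad[R_tg]_{R_s}\le2(s/t)^{1/2}[g]_{R_t}.
\]
\end{lemma}
\begin{proof}
Set $v=R_tg$. Then $g-v=tGv$ and
\begin{equation}\label{eq:res}
  [v+tGv]_{R_t}^2=t\Re\scalar{Gv}v+t^2\norm{Gv}^2.
\end{equation}
Also $\Re\scalar vg\ge0$. This gives the second and third inequalities. Consequently $I-\frac12R_{t/2}$ is a contraction, and the first inequality follows from $I-R_{t/2}=(I-\frac12R_{t/2})(I-R_t)$. By~\eqref{eq:res} with $s$ in place of $t$ we have $[v+sGv]_{R_s}\le(s/t)^{1/2}[g]_{R_t}$. Moreover, $[sGv]_{R_s}\le s\norm{Gv}\le(s/t)[g]_{R_t}$. Now use the triangle inequality.
\end{proof}

\section{The perturbation theorem}\label{sec:main}

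The following is the main result of this paper.

\begin{theorem}[Multiplicative perturbation theorem]\label{thm:main}
Let $G$ be a dominated m-accretive operator in $H$, and let $c\in L^\infty(X)$ be such that $1/c\in L^\infty(X)$. If $cG$ satisfies the resolvent condition, then $cG$ has a bounded holomorphic functional calculus.
\end{theorem}

The proof rests on a statement that does not involve the resolvent of $cG$. Let $G$ be an operator in $H$, let $b\in L^\infty(X)$ and $\tau\in(0,\infty]$. The parameter $t$ is always positive and finite, and we write $R_t=(I+tG)^{-1}$. Consider the following conditions.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The operator $G$ is m-accretive and dominated.
\item There is a $K\ge1$ such that
\[
  \norm u\le K\bigl(t\norm{Gu}+\norm{R_t(bu)}\bigr)
\]
for all $u\in D(G)$ and $t\le\tau$.
\end{enumerate}
Condition (II) says that multiplication by $b$ cannot turn a slowly varying function into a rapidly oscillating one. For $f\in H$ set
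\[
  \kappa_t(f)=\inf_{u\in D(G)}\bigl(t\norm{Gu}+\norm{R_t(f-bu)}\bigr).
\]
This is an upper semicontinuous, hence measurable, function of $t$.

\begin{theorem}[Decomposition theorem]\label{thm:dec}
Suppose $G$ and $b$ satisfy Conditions~\textup{(I)} and~\textup{(II)}. Then there is a $C>0$, depending only on $K$ and $\norm b_\infty$, such that
\[
  \int_0^\tau\kappa_t(f)^2\,\frac{\mathrm dt}t\le C\norm f^2
\]
for all $f\in H$.
\end{theorem}
\begin{proof}
We may assume that $\abs b\le1$. Set $K_1=2K+1$. If $g\in H$ and $u=R_tg$, then $tGu=g-u$. Hence for $t\le\tau$ we have
\begin{align}
  \norm g&\le K_1\bigl(\norm{g-R_tg}+\norm{R_t(bg)}\bigr),\label{eq:pa}\\
  \kappa_t(f)&\le2\norm{g-R_tg}+\norm{R_t(f-bg)}.\label{eq:kappa}
\end{align}
Let $t_0>0$ and $t_k=2^kt_0$, and let $N$ be such that $t_N\le\tau$. We shall prove that
\begin{equation}\label{eq:discrete}
  \sum_{k=0}^N\kappa_{t_k}(f)^2\le C\norm f^2,
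\end{equation}
where here and below $C$ depends only on $K$. This suffices. Indeed, for finite $\tau$ the integral in the theorem equals $\int_{\tau/2}^\tau\sum_{n\ge0}\kappa_{2^{-n}s}(f)^2\,\frac{\mathrm ds}s$, and the case $\tau=\infty$ follows by monotone convergence.

\emph{Step 1. Averages of $f$ and $b$.}
Set $\eps=2^{-N}/t_N$ and $G_\eps=G+\eps I$. For $0\le k\le N$ define
\[
  T_k=(I+2t_kG_\eps)^{-1},\qquad U_k=\tfrac12(I+T_k),\qquad[\,\cdot\,]_k=[\,\cdot\,]_{T_k}.
\]
One has $T_k=(1+2t_k\eps)^{-1}R_s$ for a suitable $s>0$. So $T_k$ is dominated by a positive operator of norm less than one. Set $P_0=I$ and $P_{k+1}=U_kP_k$. Since $U_k=(I+t_kG_\eps)(I+t_{k+1}G_\eps)^{-1}$, the product telescopes to
\[
  P_k=2^{-k}I+(1-2^{-k})(I+t_kG_\eps)^{-1}.
\]
By Lemma~\ref{lem:res} and the choice of $\eps$ it follows that
\begin{equation}\label{eq:Pk}
  \norm{P_k-R_{t_k}}\le2^{1-k}\quad\text{and}\quad\norm{g-P_kg}\le[g]_k
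\end{equation}
for all $g\in H$ and $k\le N$.

Set $f_k=P_kf$ and $\beta_0=b$. Let $\beta_{k+1}$ be the function that Proposition~\ref{prop:step} associates with $T_k$ and $\beta_k$. By~\eqref{eq:lazy} and Proposition~\ref{prop:step}\,(b),
\begin{align*}
  \tfrac12[f_k]_k^2&\le\norm{f_k}^2-\norm{f_{k+1}}^2,\\
  \tfrac14[\beta_kf_k]_k^2&\le\norm{\beta_kf_k}^2-\norm{\beta_{k+1}f_{k+1}}^2+164[f_k]_k^2.
\end{align*}
Summing over $k$, we see that the numbers $a_k\coloneqq[f_k]_k+[\beta_kf_k]_k+2^{-k}\norm f$ satisfy
\begin{equation}\label{eq:ak}
  \sum_{k=0}^Na_k^2\le C\norm f^2.
\end{equation}

\emph{Step 2. Replacing $b$ by $\beta_k$.}
Let $g\in H$ and $v=T_kg$. For $j<k$ we have
\[
  P_{j+1}(bv)-\beta_{j+1}v=U_j\bigl(P_j(bv)-\beta_jv\bigr)+\bigl(U_j(\beta_jv)-\beta_{j+1}v\bigr).
\]
So Proposition~\ref{prop:step}\,(a) and Lemma~\ref{lem:res} give
\[
  \norm{P_k(bv)-\beta_kv}\le3\sum_{j<k}[v]_j\le6\sum_{j<k}2^{(j-k)/2}[g]_k\le15[g]_k.
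\]
Moreover, $\norm{g-v}\le[g]_k$. Together with~\eqref{eq:Pk} this yields
\begin{equation}\label{eq:replace}
\begin{aligned}
  \norm{R_{t_k}(bg)-\beta_kg}&\le17[g]_k+2^{1-k}\norm g,\\
  \norm{g-R_{t_k}g}&\le[g]_k+2^{1-k}\norm g.
\end{aligned}
\end{equation}
Inserting these estimates into~\eqref{eq:pa}, we obtain
\begin{equation}\label{eq:pak}
  \norm g\le K_1\bigl(18[g]_k+\norm{\beta_kg}+2^{2-k}\norm g\bigr)
\end{equation}
for all $g\in H$.

\emph{Step 3. Division by $\beta_k$.}
Let $\eta=1/(2K_1)$ and define the bounded Lipschitz functions
\[
  \psi(z)=\frac{\bar z}{\max(\abs z,\eta)^2}\quad\text{and}\quad\chi(z)=1-z\psi(z).
\]
Set $g_k=\psi(\beta_k)f_k$ and $r_k=\chi(\beta_k)f_k$. Then $f_k=\beta_kg_k+r_k$ and $\norm{g_k}+\norm{r_k}\le C\norm f$. By Proposition~\ref{prop:step}\,(c) we have $[g_k]_k+[r_k]_k\le Ca_k$. Since $\chi(z)=0$ for $\abs z\ge\eta$, one has $K_1\norm{\beta_kr_k}\le\frac12\norm{r_k}$. So~\eqref{eq:pak} with $g=r_k$ shows that $\norm{r_k}\le Ca_k$. Finally,
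\[
  R_{t_k}(f-bg_k)=(R_{t_k}-P_k)f+r_k-\bigl(R_{t_k}(bg_k)-\beta_kg_k\bigr).
\]
Hence $\kappa_{t_k}(f)\le Ca_k$ by~\eqref{eq:kappa}, \eqref{eq:Pk} and~\eqref{eq:replace}. Now~\eqref{eq:discrete} follows from~\eqref{eq:ak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $A=cG$ and $b=1/c$. The operators $(b+tG)^{-1}=(I+tA)^{-1}c$ are uniformly bounded. The identity $(b+tG)^{-1}=R_t+(b+tG)^{-1}(1-b)R_t$ shows that
\begin{equation}\label{eq:compare}
  \norm{(b+tG)^{-1}g}\le C\norm{R_tg}
\end{equation}
for all $g\in H$ and $t>0$. Every $u\in D(G)$ satisfies $u=(b+tG)^{-1}(tGu+bu)$. So Condition~(II) holds with $\tau=\infty$. For $f\in H$ and $u\in D(G)$ we have
\[
  tA(I+tA)^{-2}f=(I+tA)^{-2}c\,tGu+tA(I+tA)^{-1}(b+tG)^{-1}(bf-bu).
\]
By~\eqref{eq:compare} it follows that $\norm{tA(I+tA)^{-2}f}\le C\kappa_t(bf)$. Thus~\eqref{eq:quad} is a consequence of Theorem~\ref{thm:dec}.

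The adjoint $A^*=G^*\bar c$ is similar to $\bar cG^*$, and $G^*$ is dominated by Lemma~\ref{lem:dom}. So $A^*$ satisfies~\eqref{eq:quad} as well. Now apply Theorem~\ref{thm:quad}.
\end{proof}

\begin{corollary}\label{cor:accretive}
Let $G$ be a dominated m-accretive operator. Let $c\in L^\infty(X)$ with $\Re c\ge\delta$ for some $\delta>0$. Then $cG$ has a bounded holomorphic functional calculus, and the constant in~\eqref{eq:quad} depends only on $\delta$ and $\norm c_\infty$.
\end{corollary}
\begin{proof}
The function $b=1/c$ satisfies $\Re b\ge\delta\norm c_\infty^{-2}$. Hence $b+tG$ is invertible and $\norm{(b+tG)^{-1}}\le\norm c_\infty^2/\delta$ for all $t>0$.
\end{proof}

\begin{example}
Let $G=\frac{\mathrm d}{\mathrm dx}$ in $L^2(\RR)$ and $c=(1+i\varphi')^{-1}$, where $\varphi$ is a real Lipschitz function. Translations are positive, so Corollary~\ref{cor:accretive} applies. The resulting estimates~\eqref{eq:quad} are known to imply the $L^2$-boundedness of the Cauchy integral on the graph of $\varphi$; see~\cite{AKM06}. In this sense the theorem of~\cite{CMM82} is the special case of the translation semigroup.
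\end{example}

\begin{remark}
Dividing by an average of $b$ is the basic device of the $T(b)$ theory of David, Journ\'e and Semmes~\cite{DJS85}; see also~\cite{CJS89} and~\cite{Sem90}. The quantity $\kappa_t$ plays the role of a $K$-functional, in the spirit of~\cite{AMN97}. The new ingredients are Proposition~\ref{prop:step}, which needs neither cubes nor an invariant function, and the use of Condition~(II) in Step~3 to control the set on which the average is small.
\end{remark}

\section{The uniform McIntosh condition}\label{sec:forms}

In this section only the form domain has to be compatible with the order structure, not the form itself. Let $G$ be a dominated nonnegative self-adjoint operator and $V=D(G)$. By Lemma~\ref{lem:dom} this covers the domain of every densely defined, closed, nonnegative form whose semigroup is positive. We equip $V$ with the norms
\[
  \norm u_t=\bigl(\norm u^2+t^2\norm{Gu}^2\bigr)^{1/2}
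\]
and denote by $\norm\cdot_t^*$ the corresponding norms on the antidual $V'\supset H$. For $g\in H$ one has $\norm g_t^*=\norm{(I+t^2G^2)^{-1/2}g}$, and therefore $\norm{R_tg}\le\norm g_t^*\le\sqrt2\,\norm{R_tg}$. So, up to the value of $K$, Condition~(II) states that
\begin{equation}\label{eq:II}
  \norm u\le K\bigl(t\norm{Gu}+\norm{bu}_t^*\bigr)
\end{equation}
for all $u\in V$ and $t\le\tau$.

Let $\form a$ be a sesquilinear form on $V$ such that $\abs{\form a(u,v)}\le\Lambda\norm{Gu}\,\norm{Gv}$ for some $\Lambda>0$ and all $u,v\in V$. Let $A$ be the associated operator and let $b\in L^\infty(X)$. Define $\cA,\cB_t\colon V\to V'$ by $\cA u=\form a(u,\cdot)$ and $\cB_t=b+t^2\cA$. Note that $\norm{t^2\cA u}_t^*\le\Lambda t\norm{Gu}$. We consider the following condition.
\begin{enumerate}[label=\textup{(\Roman*)},start=3]
\item There is an $M>0$ such that for all $t\le\tau$ the operator $\cB_t$ is bijective and $\norm u_t\le M\norm{\cB_tu}_t^*$ for all $u\in V$.
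\end{enumerate}
For $b=1$ and $t=1$ this is the condition in Theorem~\ref{thm:gen}. By duality, Condition~(III) passes from $\form a$ and $b$ to the dual form and $\bar b$.

\begin{proposition}\label{prop:II-III}
Condition~\textup{(III)} implies Condition~\textup{(II)}. The converse holds if $\Re b\ge0$ and there is a $\lambda>0$ such that $\Re\form a(u,u)\ge\lambda\norm{Gu}^2$ for all $u\in V$.
\end{proposition}
\begin{proof}
The first statement follows from $\norm{\cB_tu}_t^*\le\norm{bu}_t^*+\Lambda t\norm{Gu}$. For the converse let $g=\cB_tu$. Testing with $u$ and taking real parts gives $\lambda t^2\norm{Gu}^2\le\norm g_t^*\norm u_t$. Also $\norm{bu}_t^*\le\norm g_t^*+\Lambda t\norm{Gu}$. So~\eqref{eq:II} yields
\[
  \norm u_t\le C\norm g_t^*+C\bigl(\norm g_t^*\norm u_t\bigr)^{1/2},
\]
and the inequality in~(III) follows. Under the Riesz isomorphism $\cB_t$ becomes a bounded accretive operator on $V$ that is bounded below. Such an operator is invertible, since it has the same kernel as its adjoint.
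\end{proof}

\begin{theorem}\label{thm:forms}
Suppose Condition~\textup{(III)} is satisfied. Then one has the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a $C>0$ such that $\int_0^\tau\norm{tG\cB_t^{-1}f}^2\,\frac{\mathrm dt}t\le C\norm f^2$ for all $f\in H$.
\item If $\tau=\infty$ and $1/b\in L^\infty(X)$, then $b^{-1}A$ has a bounded holomorphic functional calculus.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) For every $u\in V$ we have $\cB_t^{-1}f=u+\cB_t^{-1}(f-bu-t^2\cA u)$. Hence $\norm{tG\cB_t^{-1}f}\le C\kappa_t(f)$. Now use Proposition~\ref{prop:II-III} and Theorem~\ref{thm:dec}.

(b) Set $L=b^{-1}A$. Then $(I+t^2L)^{-1}f=\cB_t^{-1}(bf)$, so $L$ satisfies the resolvent condition. Moreover,
\[
  \norm{t^2L(I+t^2L)^{-2}f}=\norm{\cB_t^{-1}t^2\cA\cB_t^{-1}(bf)}\le M\Lambda\norm{tG\cB_t^{-1}(bf)}.
\]
By (a) the operator $L$ satisfies~\eqref{eq:quad}. The formula for the resolvent shows that $L^*$ is similar to the operator obtained in the same way from the dual form and $\bar b$. So Theorem~\ref{thm:quad} applies.
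\end{proof}

\begin{example}
Let $\Omega\subset\RR^d$ be an arbitrary open set and let $V$ be $H^1_0(\Omega)$ or $H^1(\Omega)$. Let $\form a(u,v)=\int_\Omega a\nabla u\cdot\overline{\nabla v}$, where $a$ is a bounded, measurable, uniformly elliptic complex matrix. If $\Re b\ge\delta>0$, then Condition~(III) holds with $\tau=\infty$ by the Lax--Milgram lemma. So $-b^{-1}\operatorname{div}(a\nabla\cdot)$ with Dirichlet or Neumann conditions has a bounded holomorphic functional calculus. No regularity of $\partial\Omega$ is required.
\end{example}

\section{The square root property}\label{sec:sqrt}

Let $H_0$ be a Hilbert space and let $\Gamma$ be a closed operator from $H_0$ to $H$ with dense domain $V_0$. Let $b,c\in L^\infty(X)$ with $bc=1$ and $\Re c\ge0$. We consider the accretive form
\[
  \form c(u,v)=\scalar{c\Gamma u}{\Gamma v}
\]
on $V_0$. The associated operator in $H_0$ is $L=\Gamma^*c\Gamma$. The case of purely imaginary $c$ gives the indefinite forms. Write $\norm u_{0,t}^2=\norm u^2+t^2\norm{\Gamma u}^2$ for $u\in V_0$. Set $G=(\Gamma\Gamma^*)^{1/2}$, so that $D(G)=D(\Gamma^*)$ and $\norm{Gy}=\norm{\Gamma^*y}$.

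\begin{theorem}[Second representation theorem]\label{thm:sqrt}
Suppose $G$ is dominated; this is the case if $\Gamma\Gamma^*$ is dominated. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The form $\form c$ has the square root property.
\item There is an $M>0$ such that
\[
  \norm u_{0,t}\le M\sup_{\norm v_{0,t}\le1}\abs{t^2\form c(u,v)+\scalar uv}
\]
for all $u\in V_0$ and $t\le1$.
\item The operator $G$ and the function $b$ satisfy Condition~\textup{(II)} with $\tau=1$.
\end{enumerate}
In particular, $\form c$ has the square root property if $\Re c\ge\delta>0$.
\end{theorem}
\begin{proof}
We use Section~\ref{sec:forms} with $\form a(y,v)=\scalar{\Gamma^*y}{\Gamma^*v}$. By Proposition~\ref{prop:II-III}, Statement~(iii) is equivalent to Condition~(III) with $\tau=1$.

`(i)$\Rightarrow$(ii)': By the closed graph theorem and the functional calculus for m-accretive operators, $\norm{(I+t^2L)^{1/2}u}$ and $\norm{(I+t^2L^*)^{1/2}u}$ are equivalent to $\norm u_{0,t}$, uniformly for $t\le1$. The identity
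\[
  t^2\form c(u,v)+\scalar uv=\scalar{(I+t^2L)^{1/2}u}{(I+t^2L^*)^{1/2}v}
\]
holds for $u\in D(L)$ and $v\in V_0$, and by density for all $u\in V_0$. Since $(I+t^2L^*)^{1/2}$ maps $V_0$ onto $H_0$, we obtain~(ii).

`(ii)$\Rightarrow$(iii)': Let $y\in D(\Gamma^*)$. Set $g=(I+t^2\Gamma\Gamma^*)^{-1}(by)$ and $u=t\Gamma^*g\in V_0$. Then $\norm g^2+\norm u^2=(\norm{by}_t^*)^2$ and $y=cg+tc\Gamma u$. For all $v\in V_0$ we have
\[
  t^2\form c(u,v)+\scalar uv=\scalar{t\Gamma^*y+u}v-\scalar{cg}{t\Gamma v}.
\]
So (ii) gives $t\norm{\Gamma u}\le C(t\norm{Gy}+\norm{by}_t^*)$. Then $\norm y$ satisfies the same bound, which is~\eqref{eq:II}.

`(iii)$\Rightarrow$(ii)': Let $u\in V_0$, $f\in H_0$ and $g\in H$ be such that
\begin{equation}\label{eq:rep}
  t^2\form c(u,v)+\scalar uv=\scalar fv+\scalar g{t\Gamma v}
\end{equation}
for all $v\in V_0$. Then $y\coloneqq tc\Gamma u-g$ belongs to $D(\Gamma^*)$ and $t\Gamma^*y=f-u$. It follows that
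\begin{equation}\label{eq:By}
  (\cB_ty)(v)=\scalar f{t\Gamma^*v}-\scalar{bg}v
\end{equation}
for all $v\in D(\Gamma^*)$. By Condition~(III) we have $\norm y_t\le C(\norm f+\norm g)$, and hence $\norm u_{0,t}\le C(\norm f+\norm g)$. For given $u$, the Riesz representation theorem provides $f$ and $g$ as in~\eqref{eq:rep} such that $(\norm f^2+\norm g^2)^{1/2}$ equals the supremum in~(ii).

`(iii)$\Rightarrow$(i)': We already know that (ii) holds. By Theorem~\ref{thm:gen} the operator $L$ is m-accretive and $L^*=\Gamma^*\bar c\Gamma$. Let $f\in V_0$. Then~\eqref{eq:rep} holds with $u=(I+t^2L)^{-1}f$ and $g=0$. By~\eqref{eq:By} we obtain $y=t\cB_t^{-1}\Gamma f$, while $tLu=\Gamma^*y$. So Theorem~\ref{thm:forms}\,(a) gives
\[
  \int_0^1\norm{tL(I+t^2L)^{-1}f}^2\,\frac{\mathrm dt}t\le C\norm{\Gamma f}^2.
\]
For an m-accretive operator $L$ this integral is finite if and only if $f$ belongs to $(H_0,D(L))_{1/2,2}=D(L^{1/2})$; see~\cite[Chapters~6 and~7]{Haa06}. Thus $V_0\subset D(L^{1/2})$. Condition~(III) also holds for $\bar b$, so $V_0\subset D(L^{*1/2})$. Both inclusions are continuous by the closed graph theorem. For $u\in D(L)$ we now deduce from (ii) that
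\[
  \norm u_{0,1}\le M\sup_{\norm v_{0,1}\le1}\abs{\scalar{(I+L)^{1/2}u}{(I+L^*)^{1/2}v}}\le C\norm{(I+L)^{1/2}u}.
\]
As $D(L)$ is a core for $(I+L)^{1/2}$, this proves $D(L^{1/2})\subset V_0$. The same argument applies to $L^*$.
\end{proof}

\begin{remark}
1. The hypothesis on $G$ cannot be omitted. By~\cite[Theorem~VI.3.2]{Kat80} and the spectral theorem, every densely defined, closed, sectorial form with vertex $0$ in a separable Hilbert space can be written as $\scalar{c\Gamma u}{\Gamma v}$ with $\Re c=1$. Then (ii) holds, but (i) fails for the example in~\cite{McI72}.

2. On an arbitrary open subset of $\RR^d$ the theorem applies to $\Gamma=\operatorname{div}$ with maximal domain, and also when $\Gamma$ is the Dirichlet or Neumann Laplacian. This covers $-\nabla c\operatorname{div}$ and $\Delta c\Delta$. For $\Gamma=\nabla$ the hypothesis restricts us to $d=1$, where we can allow arbitrary degeneracy; see Corollary~\ref{cor:sl-sqrt}.
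\end{remark}

The next example answers the question at the end of~\cite[Section~8]{ESV15}.

\begin{example}
Let $V_0=H^1_0(-1,1)$ and $\form c(u,v)=i\int_{-1}^1(\sgn x)\,u'\overline{v'}$. Then $\Gamma\Gamma^*$ is the Neumann Laplacian and $b=-i\sgn x$. Let $t\le1$ and $\eta(x)=\max(-1,\min(x/t,1))$. For $u\in H^1(-1,1)$ we have
\[
  \int\abs\eta\,\abs u^2=\abs{\scalar{bu}{\eta u}}\le2\norm{bu}_t^*\norm u_t.
\]
Poincar\'e's inequality on $(-t,t)$ gives $\norm u^2\le C\int\abs\eta\,\abs u^2+Ct^2\norm{u'}^2$. Together these estimates imply~\eqref{eq:II}. So $\form c$ satisfies McIntosh's condition and has the square root property.
\end{example}

\section{The similarity problem}\label{sec:sim}

Let $B$ be a nonnegative self-adjoint operator in $H$ and let $J\colon X\to\{-1,1\}$ be measurable. An eigenvalue problem with a real weight $w$ leads to the operator $JB$ if one chooses $\mathrm d\mu=\abs w\dd x$ and $J=\sgn w$.

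\begin{theorem}[Similarity theorem]\label{thm:sim}
Suppose $B$ is dominated, and set $A=JB$. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operator $A$ is similar to a self-adjoint operator.
\item The operator $A+iyI$ is invertible for all $y>0$, and $\sup_{y>0}y\norm{(A+iyI)^{-1}}<\infty$.
\item There is a $K\ge1$ such that
\[
  \norm u\le K\bigl(t\norm{B^{1/2}u}+\norm{(I+t^2B)^{-1/2}(Ju)}\bigr)
\]
for all $u\in D(B^{1/2})$ and $t>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Section~\ref{sec:forms} with $G=B^{1/2}$, $\form a(u,v)=\scalar{Gu}{Gv}$ and $\tau=\infty$. The operator $G$ is dominated by Lemma~\ref{lem:dom}, and (iii) is~\eqref{eq:II} for $b=\pm iJ$. The implication `(i)$\Rightarrow$(ii)' is clear.

`(ii)$\Rightarrow$(iii)': The operators $iJ+t^2B=J(iI+t^2A)$ have uniformly bounded inverses, and so do their adjoints. Let $u\in V$ and $v=(-iJ+t^2B)^{-1}u$. Since $t^2\norm{Gv}^2=\Re\scalar uv$, we have $\norm v_t\le C\norm u$. Now (iii) follows from
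\[
  \norm u^2=\scalar{iJu}v+t^2\scalar{Gu}{Gv}\le\bigl(\norm{Ju}_t^*+t\norm{Gu}\bigr)\norm v_t.
\]

`(iii)$\Rightarrow$(i)': By Proposition~\ref{prop:II-III}, Condition~(III) holds for $b=\pm iJ$. So the operators $E_s^\pm\coloneqq(\pm iI+sA)^{-1}=(\pm iJ+sB)^{-1}J$ exist and are uniformly bounded for $s>0$. They commute with each other, and $(E_s^\pm)^*J=JE_s^\mp$. By Theorem~\ref{thm:forms}\,(a),
\[
  \form n(f,g)\coloneqq\int_0^\infty\scalar{GE_s^+f}{GE_s^+g}\dd s=\int_0^\infty\scalar{JAE_s^-E_s^+f}g\dd s
\]
defines a bounded nonnegative form on $H$. The second expression shows that $\form n$ does not change if $E_s^+$ is replaced by $E_s^-$ in the first, and that $\form n(E_1^+f,g)=\form n(f,E_1^-g)$.

Since $-iA$ satisfies the resolvent condition, $H$ is the direct sum of $\ker A$ and the closure of the range of $A$. Let $P$ be the corresponding projection onto $\ker A$. Then $iE_s^+f$ tends to $f$ as $s\to0$ and to $Pf$ as $s\to\infty$; see~\cite[Proposition~2.1.1]{Haa06}. Moreover,
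\[
  -\frac{\mathrm d}{\mathrm ds}\scalar{JE_s^+f}g=\scalar{JE_s^+AE_s^+f}g=\scalar{GE_s^+f}{GE_s^-g}.
\]
Integrating, we find $\abs{\scalar{J(f-Pf)}g}^2\le\form n(f,f)\,\form n(g,g)$. Hence $\norm{f-Pf}^2\le C\form n(f,f)$. Therefore $\form n(f,g)+\scalar{Pf}{Pg}$ is an equivalent inner product on $H$. As $PE_1^\pm=\mp iP$, the adjoint of $E_1^+$ for this inner product is $E_1^-$. So $A$ is self-adjoint for this inner product, which proves~(i).
\end{proof}

For Markov semigroups the criterion is a lower bound for a family of Schr\"odinger operators with nonnegative potentials.

\begin{proposition}
Suppose the semigroup generated by $-B$ is positive and $L^\infty$-contractive. Set $J_t=(I+tB)^{-1}J$, using the canonical extension of the resolvent to $L^\infty(X)$. Then $JB$ is similar to a self-adjoint operator if and only if there is an $\eps>0$ such that
\[
  tB+J_t^2\ge\eps I
\]
for all $t>0$.
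\end{proposition}
\begin{proof}
Let $T=(I+t^2B)^{-1}$, and let $\nu$ be as in Lemma~\ref{lem:kernel} with $S=T$. Both marginals of $\nu$ are at most $\mu$. So for $u\in D(B^{1/2})$ we have
\[
  \int\abs{u(y)-u(x)}^2\dd\nu\le2[u]_T^2\le2t^2\norm{B^{1/2}u}^2.
\]
Since $\scalar{T(Ju)-J_{t^2}u}v=\int J(y)\bigl(u(y)-u(x)\bigr)\overline{v(x)}\dd\nu$ for all $v\in H$, it follows that $\norm{T(Ju)-J_{t^2}u}\le\sqrt2\,t\norm{B^{1/2}u}$. Moreover,
\[
  \norm{T(Ju)}\le\norm{T^{1/2}(Ju)}\le\norm u^{1/2}\norm{T(Ju)}^{1/2}.
\]
So one may replace the last norm in Theorem~\ref{thm:sim}\,(iii) by $\norm{J_{t^2}u}$, at the cost of changing $K$.
\end{proof}

For the Laplacian we obtain exactly the para-accretivity condition of~\cite{DJS85}.

\begin{corollary}
Let $J\colon\RR^d\to\{-1,1\}$ be measurable. Then $-J\Delta$ is similar to a self-adjoint operator in $L^2(\RR^d)$ if and only if there is an $\eps>0$ such that every cube $Q$ contains a cube $Q'$ with $\abs{\int_{Q'}J}\ge\eps\abs Q$.
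\end{corollary}
\begin{proof}
`$\Leftarrow$': Tile $\RR^d$ by cubes $Q$ of side $t$. By smoothing $\pm1_{Q'}$ we obtain real functions $\varphi_Q\in C_c^\infty(Q)$ with $\abs{\varphi_Q}+t\abs{\nabla\varphi_Q}\le C$ and $\int J\varphi_Q\ge\frac\eps2\abs Q$. Let $u\in H^1(\RR^d)$ have the mean $u_Q$ on $Q$. Set $v=\sum u_Q\varphi_Q$ and $Z^2=\sum\abs Q\,\abs{u_Q}^2$. Then $\norm v_t\le CZ$. By Poincar\'e's inequality,
\[
  \norm u\le Z+Ct\norm{\nabla u}\quad\text{and}\quad\Re\scalar{Ju}v\ge\tfrac\eps2Z^2-CZt\norm{\nabla u}.
\]
This implies Theorem~\ref{thm:sim}\,(iii).

`$\Rightarrow$': The constant $K$ in Theorem~\ref{thm:sim}\,(iii) does not change if $J$ is translated or dilated. If there is no such $\eps$, then a sequence $(J_n)$ of translated dilates of $J$ tends to zero weakly in $L^2$ of the unit cube. Fix a test function $u\ne0$ supported in this cube and a $t$ with $Kt\norm{\nabla u}<\norm u$. By Rellich's theorem $\norm{J_nu}_t^*\to0$, a contradiction.
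\end{proof}

\section{Sturm--Liouville operators}\label{sec:sl}

Let $X\subset\RR$ be an open interval, bounded or not. Let $w\in L^1_{\mathrm{loc}}(X)$ be complex-valued and nonzero almost everywhere, and let $W$ be a primitive of $w$. Set $\mathrm d\mu=\abs w\dd x$ and $b=w/\abs w$. We continue to write $\norm\cdot$ for the norm of $H=L^2(X,\mu)$, and we write $\norm\cdot_2$ for the norm of $L^2(X,\mathrm dx)$. Let $V$ be the closure of the compactly supported $H^1$-functions for the norm $(\norm u^2+\norm{u'}_2^2)^{1/2}$. Let $B$ be the operator in $H$ associated with the form $\int u'\overline{v'}\dd x$ on $V$, and set $G=B^{1/2}$. By the Beurling--Deny criterion and Lemma~\ref{lem:dom}, both $B$ and $G$ are dominated.

For a compact interval $Q\subset X$ of positive length let $\frac12Q$ be its middle half and $W_Q$ the Lebesgue mean of $W$ on $Q$. Set
\[
  \osc(Q)=\Bigl(\frac1{\abs Q}\int_Q\abs{W-W_Q}^2\dd x\Bigr)^{1/2}.
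\]
We are concerned with the inequality
\begin{equation}\label{eq:osc}
  \int_{\frac12Q}\abs w\dd x\le C_0\osc(Q).
\end{equation}

\begin{theorem}\label{thm:sl}
Suppose $w$ is real. Then the operator $(\sgn w)B=-\frac1w\frac{\mathrm d^2}{\mathrm dx^2}$ is similar to a self-adjoint operator in $L^2(X,\abs w\dd x)$ if and only if there is a $C_0>0$ such that~\eqref{eq:osc} holds for all compact intervals $Q\subset X$.

If $X$ is bounded and $w\in L^1(X)$, then this is also equivalent to the statement that the eigenfunctions of $-u''=\lambda wu$ with Dirichlet conditions form a Riesz basis of $L^2(X,\abs w\dd x)$.
\end{theorem}

The theorem is a consequence of the next proposition, in which $w$ may be complex.

\begin{proposition}\label{prop:sl}
Let $\tau\in(0,\infty]$. Then $G$ and $b$ satisfy Condition~\textup{(II)} if and only if there is a $C_0>0$ such that~\eqref{eq:osc} holds for all compact intervals $Q\subset X$ with $\abs Q\,\mu(\frac12Q)\le\tau^2$.
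\end{proposition}
\begin{proof}
We use Condition~(II) in the form~\eqref{eq:II}. Note that $\scalar{bu}v=\int u\bar vw\dd x$.

`$\Rightarrow$': Set $\ell=\abs Q$ and $m=\mu(\frac12Q)$. Let $u$ be the continuous function that equals $1$ on $\frac12Q$, vanishes outside $Q$ and is affine on the two remaining intervals. Then $\norm u^2\ge m$ and $\norm{u'}_2^2=8/\ell$. Every $v\in V$ satisfies $\sup_Q\abs v\le m^{-1/2}\norm v+\ell^{1/2}\norm{v'}_2$. So an integration by parts gives
\[
  \abs{\scalar{bu}v}=\Bigl|\int_Q(W-W_Q)(u\bar v)'\dd x\Bigr|\le\osc(Q)\bigl(3m^{-1/2}\norm v+4\ell^{1/2}\norm{v'}_2\bigr).
\]
Choose $t=(m\ell)^{1/2}/(6K)\le\tau$. Then $Kt\norm{u'}_2\le\frac12m^{1/2}$ and $\norm{bu}_t^*\le(3+24K)m^{-1/2}\osc(Q)$. Now~\eqref{eq:II} yields $m\le2K(3+24K)\osc(Q)$.

`$\Leftarrow$': Fix $t\le\tau$. By density it suffices to prove~\eqref{eq:II} for $u$ with compact support in a bounded open interval $X_0=(x_-,x_+)$ whose closure lies in $X$. For $x\in X_0$ let $\rho(x)$ be the largest $r>0$ such that
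\[
  (x-r,x+r)\subset X_0\quad\text{and}\quad r\,\mu\bigl((x-r,x+r)\bigr)\le t^2.
\]
The function $\rho$ is Lipschitz with constant $1$. We first prove the Hardy type inequality
\begin{equation}\label{eq:hardy}
  t^2\int_{X_0}\frac{\abs u^2}{\rho^2}\dd x\le72\norm u_t^2.
\end{equation}
Let $h$ solve $t^2h''=\abs wh$ with $h(x_-)=0$ and $h'(x_-)=1$. Then $h$ is positive, increasing and convex on $X_0$, and $\alpha=h'/h$ satisfies $\alpha'+\alpha^2=t^{-2}\abs w$. Hence
\[
  \int\alpha^2\abs u^2\dd x=t^{-2}\norm u^2+2\Re\int\alpha u'\bar u\dd x,
\]
and it follows that $t^2\int\alpha^2\abs u^2\dd x\le4\norm u_t^2$. Let $x\in X_0$ and $r=\rho(x)$. By convexity, $h\ge h(x)(1-r\alpha(x))$ on $[x-r,x]$. If $x-r=x_-$, this gives $r\alpha(x)\ge1$. If $r\mu((x-r,x))\ge t^2/2$ and $r\alpha(x)<1$, it gives
\[
  h'(x)\ge t^{-2}\int_{x-r}^xh\dd\mu\ge\frac{h(x)(1-r\alpha(x))}{2r},
\]
so that $r\alpha(x)\ge\frac13$. By the maximality of $r$, either $x\pm r$ is an endpoint of $X_0$, or one of the two halves of $(x-r,x+r)$ has measure at least $t^2/(2r)$. Thus $1/\rho\le3\max(\alpha,\tilde\alpha)$, where $\tilde\alpha$ is obtained in the same way from the endpoint $x_+$. This proves~\eqref{eq:hardy}.

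Choose a maximal family of disjoint intervals with centres $x_n\in X_0$ and radii $\rho_n/20$, where $\rho_n=\rho(x_n)$. Let $Q_n$ be the compact interval with centre $x_n$ and length $\rho_n$. Since $\rho$ is $1$-Lipschitz, the intervals $\frac12Q_n$ cover $X_0$, one has $\frac12\rho_n\le\rho\le\frac32\rho_n$ on $Q_n$, and the overlap of the $Q_n$ is bounded by an absolute constant. Set
\[
  m_n=\mu(\tfrac12Q_n),\qquad s_n=t^2/\rho_n,\qquad z_n=u(x_n),\qquad e_n=t^2\int_{Q_n}\abs{u'}^2\dd x.
\]
Only finitely many $z_n$ are nonzero. We have $\mu(Q_n)\le s_n$, so~\eqref{eq:osc} applies to $Q_n$. Moreover, $\abs{u-z_n}^2\le e_n/s_n$ on $Q_n$, and $\sum e_n\le Ct^2\norm{u'}_2^2$. Together with~\eqref{eq:hardy} this implies
\begin{equation}\label{eq:sums}
  \norm u_t^2\le2\sum m_n\abs{z_n}^2+Ct^2\norm{u'}_2^2\quad\text{and}\quad\sum s_n\abs{z_n}^2\le C\norm u_t^2.
\end{equation}

Let $\varphi_n\in V$ be the function that is supported in $Q_n$ and satisfies
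\[
  \varphi_n'=-\frac{W-W_{Q_n}}{\rho_n\osc(Q_n)}
\]
on $Q_n$. Then $\norm{\varphi_n'}_2^2=1/\rho_n$ and $\abs{\varphi_n}\le1$, so $\norm{\varphi_n}_t^2\le2s_n$. Also $\int\overline{\varphi_n}\,w\dd x=\osc(Q_n)\ge m_n/C_0$. Define
\[
  v=\sum\frac{m_n}{s_n}z_n\varphi_n\quad\text{and}\quad Z^2=\sum\frac{m_n^2}{s_n}\abs{z_n}^2.
\]
By the bounded overlap, $\norm v_t\le CZ$. Writing $u=z_n+(u-z_n)$ on $Q_n$, we obtain
\[
  \Re\scalar{bu}v\ge C_0^{-1}Z^2-\sum\frac{m_n\abs{z_n}}{s_n^{1/2}}\,e_n^{1/2}\ge C_0^{-1}Z^2-CZt\norm{u'}_2.
\]
Therefore $Z\le C(\norm{bu}_t^*+t\norm{u'}_2)$. By the Cauchy--Schwarz inequality and the second estimate in~\eqref{eq:sums} we have $\sum m_n\abs{z_n}^2\le CZ\norm u_t$. The first estimate in~\eqref{eq:sums} now gives $\norm u_t\le C(Z+t\norm{u'}_2)$, and~\eqref{eq:II} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl}]
The first statement follows from Theorem~\ref{thm:sim} and Proposition~\ref{prop:sl} with $\tau=\infty$. If $X$ is bounded and $w\in L^1(X)$, then $V=H^1_0(X)$ and $(\sgn w)B$ has a compact inverse. Its eigenvalues are real, since every eigenfunction satisfies $\lambda\int\abs u^2w\dd x=\norm{u'}_2^2>0$. Such an operator is similar to a self-adjoint operator if and only if it has a Riesz basis of eigenvectors.
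\end{proof}

For a single turning point the criterion takes a simple form. For odd weights it reduces to Theorem~\ref{thm:parfenov}.

\begin{corollary}
Let $w\in L^1(-1,1)$ with $xw(x)>0$ almost everywhere, and set $W(x)=\int_0^xw$. Then the Riesz basis property fails if and only if there is a sequence $(x_n)$ in $(0,1)$ such that $x_n\to0$ and
\[
  \lim_{n\to\infty}\frac{W(sx_n)}{W(x_n)}=1
\]
for all $s\in[-1,1]\setminus\{0\}$.
\end{corollary}
\begin{proof}
Suppose there is such a sequence, and set $Q_n=[-x_n,x_n]$. Then $\osc(Q_n)/W(x_n)\to0$ by dominated convergence, while $\mu(\frac12Q_n)/W(x_n)\to2$. So~\eqref{eq:osc} fails.

Conversely, suppose $\osc(Q_n)/m_n\to0$, where $m_n=\mu(\frac12Q_n)$. Let $\lambda_n$ be the increasing affine map of $\RR$ that takes $[-1,1]$ onto $Q_n$. Set $W_n=(W\circ\lambda_n-W_{Q_n})/m_n$ and $y_n=\lambda_n^{-1}(0)$. We may assume that $y_n\to y\in[-\infty,\infty]$. The functions $W_n$ tend to zero in $L^2(-1,1)$, and they decrease to the left of $y_n$ and increase to the right. So they tend to zero locally uniformly on $(-1,1)\setminus\{y\}$. Their variation on $[-\frac12,\frac12]$ equals $1$. It follows that $\abs y\le\frac12$ and $\limsup W_n(y_n)\le-\frac12$. With $x_n=\abs{Q_n}/8$ we have $W(sx_n)/m_n=W_n(y_n+\frac s4)-W_n(y_n)$, which gives the required limits. Finally, $x_n\to0$ because $W$ is continuous and strictly increasing on $[0,1]$.
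\end{proof}

\begin{remark}
Theorem~\ref{thm:sl} also covers $\frac1w\bigl(-(pu')'+qu\bigr)$, where $p>0$, $q$ is real and $1/p,q\in L^1_{\mathrm{loc}}(X)$, provided the form $\int p\abs{u'}^2+q\abs u^2$ is nonnegative on compactly supported functions and one uses its closure. In that case $-(ph')'+qh=0$ has a positive solution $h$ on $X$. The substitutions $u=hv$ and $\mathrm d\xi=\mathrm dx/(ph^2)$ lead to the setting above, with $w\dd x$ replaced by $wh^2\dd x$.
\end{remark}

We conclude with the square root property for accretive forms on an interval.

\begin{corollary}\label{cor:sl-sqrt}
Let $p\colon X\to\CC\setminus\{0\}$ be measurable with $\Re p\ge0$ and $w\coloneqq1/p\in L^1_{\mathrm{loc}}(X)$. Consider the form $\int pu'\overline{v'}\dd x$ in $L^2(X,\mathrm dx)$ on the domain of all locally absolutely continuous $u\in L^2(X,\mathrm dx)$ with $\int\abs p\,\abs{u'}^2\dd x<\infty$. This form has the square root property if and only if there is a $C_0>0$ such that~\eqref{eq:osc} holds for all compact intervals $Q\subset X$ with $\abs Q\,\mu(\frac12Q)\le1$. This is always the case if $\abs{\arg p}\le\theta$ for some $\theta<\frac\pi2$.
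\end{corollary}
\begin{proof}
Let $\Gamma$ be the adjoint of the closed operator $y\mapsto-y'$ from $H$ to $L^2(X,\mathrm dx)$ with domain $V$. Then $\Gamma u=\abs p\,u'$ on the stated domain, and $\Gamma\Gamma^*=B$. The form equals $\scalar{c\Gamma u}{\Gamma v}$ with $c=p/\abs p=1/b$. Now apply Theorem~\ref{thm:sqrt} and Proposition~\ref{prop:sl} with $\tau=1$. In the sectorial case one has $\Re c\ge\cos\theta>0$.
\end{proof}

\end{document}
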